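# A short proof of Bud's Brill–Noether theorem for minimal strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bud proved that a general curve in a nonhyperelliptic component of $\mathcal H_g(2g-2)$ avoids almost all pointed Brill–Noether divisors. We prove this by bounding the sum of $\min(h^0,h^1)$ over the twists of a line bundle. The proof is one exact sequence and one induction, starting in genus one. It uses neither limit linear series nor compactifications of strata.

## 1. Introduction

We work over $\mathbb C$. The stratum $\mathcal H_g(2g-2)$ consists of the smooth pointed curves $(C,p)$ of genus $g$ with $K_C\sim(2g-2)p$. By Kontsevich and Zorich [KZ], its irreducible components for $g\ge3$ are:

* the hyperelliptic component, where $h^0(2p)=2$;
* $\mathcal H_g^{\rm odd}$, where $h^0(2p)=1$ and $h^0((g-1)p)$ is odd;
* for $g\ge4$, $\mathcal H_g^{\rm even}$, where $h^0(2p)=1$ and $h^0((g-1)p)$ is even.

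Fix a sequence $a=(0\le a_0<\dots<a_r\le g+r)$ and put $w(a)=\sum_i(a_i-i)$. A *series of type $a$* on $(C,p)$ is a $g^r_{g+r}$ whose vanishing sequence at $p$ is termwise at least $a$. Its Brill–Noether number is $g-w(a)$.

**Theorem.**

1. *If $g\ge3$ and $w(a)>\max(g,a_r)$, a general $(C,p)\in\mathcal H_g^{\rm odd}$ has no series of type $a$.*
2. *If $g\ge4$, $w(a)>g$ and $a_r\le g-1$, a general $(C,p)\in\mathcal H_g^{\rm even}$ has no series of type $a$.*

### Previous results

Bud's main theorem [B, Theorem 1.1] is part 1 for $a_r\le g$. He deduces the remaining cases for $g\ge r+2$ in [B, Proposition 4.1]. The companion result [B, Theorem 1.2] is part 2 for $a_r\le g-2$.

His is the only earlier proof I know, though I have not been able to search the recent literature. It is a double induction on $r$ and $g$, with separate arguments for extremal vanishing sequences. It relies on limit linear series [EH1], on the description of the boundary of strata [BCGGM] together with the spin parity of a smoothing, and on Bullock's determination of the generic gap sequence [Bu].

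### What is new

We induct on a stronger statement that mentions neither $r$ nor $a$: on a suitable curve in the odd component, every nontrivial line bundle $L$ of degree zero satisfies
$$\sum_{n\in\mathbb Z}\min\{h^0(L(np)),\,h^1(L(np))\}\le g .$$
This removes the induction on rank and the case analysis of vanishing sequences. Part 1 then needs none of the inputs listed above. In particular, the parity and the equality $h^0((g-1)p)=1$ come out of the same inequality that drives the induction. Part 2 follows from that inequality too, with the optimal bound $g-1$ in place of $g-2$.

The degeneration itself is not new. Attaching an elliptic curve with a torsion condition appears in [EH2], [Bu] and [B], and corresponds to "bubbling a handle" in [KZ]. The summands above are the lengths of the diagonals of the Young diagram that Pflueger attaches to a divisor on a pointed curve, and Lemma 3 is a cohomological counterpart of his displacement of diagrams [P]. Lemma 2(b) extends the Riemann–Roch computations in Steps 1 and 3 of Bud's proof.

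### Standard facts used

Besides Riemann–Roch, Serre duality and semicontinuity of cohomology, we use the relative Jacobian:

> For a family of stable pointed curves all of whose nodes are separating, the line bundles of degree zero on every component of a fibre are parametrized by a space that is proper over the base and admits a universal line bundle.

See [BLR, §§8.1, 9.2, 9.4]. This also applies to holomorphic families, which are locally pulled back from algebraic ones [ACG, Chapter XI]. For part 2 only, we also use the classical formula for spin parity, stated in Section 5.

Having a series of type $a$ is a Zariski closed condition on $(C,p)$, since the space of $g^r_{g+r}$'s is proper over the base in any family of smooth curves. **It therefore suffices to find one curve with no such series in the relevant component.**

## 2. Twists of a line bundle

Let $(C,p)$ be a smooth pointed curve of genus $g\ge1$. For $L\in\operatorname{Pic}^0(C)$ and $n\in\mathbb Z$, define
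$$\delta_L(n)=\min\{h^0(L(np)),\,h^1(L(np))\}=h^0(L(np))-\max(0,\,n-g+1).$$
The second equality is Riemann–Roch. Note that $\delta_L(n)=0$ unless $0\le n\le 2g-2$. An *interval of length $\ell$* means a set of $\ell$ consecutive integers.

**Lemma 1.** *If $(C,p)$ has a series of type $a$, then $w(a)\le\sum_{n\in I}\delta_L(n)$ for some $L\in\operatorname{Pic}^0(C)$ and some interval $I$ of length $a_r$.*

*Proof.* Write the line bundle of the series as $L((g+r)p)$. For $j\ge1$, it has at least $\#\{i:a_i\ge j\}$ independent sections vanishing to order at least $j$ at $p$. Hence
$$\delta_L(g+r-j)\ \ge\ \#\{i:a_i\ge j\}-\max(0,\,r+1-j).$$
Summed over $1\le j\le a_r$, the right side gives $\sum_i a_i-(1+\dots+r)=w(a)$. ∎

**Lemma 2.** *Suppose that $K_C\sim(2g-2)p$ and $h^0((g-1)p)=1$.*

*(a) We have $\delta_{\mathcal O}(n)\le1$ for all $n$.*

*(b) If $L\not\cong\mathcal O$, then $\delta_L$ vanishes outside an interval of length $g-1$.*

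*Proof.* (a) If $n\le g-1$, then $h^0(np)\le1$. Otherwise $h^1(np)=h^0((2g-2-n)p)\le1$.

(b) Suppose that $\delta_L(i)$ and $\delta_L(j)$ are positive and $j-i\ge g-1$. Choose effective divisors $D\in|L(ip)|$ and $D'\in|K_C\otimes L^{-1}(-jp)|$. Then $D+D'\sim ep$, where $0\le e=2g-2-(j-i)\le g-1$. Since $h^0(ep)=1$, we have $D+D'=ep$ as divisors. Thus $D=ip$, and $L$ is trivial. ∎

## 3. Adding a handle

Write $[n\equiv c]$ for $1$ if $n\equiv c\pmod m$ and for $0$ otherwise.

**Lemma 3.** *Let $(X,q)$ be a smooth pointed curve of genus $g-1\ge1$ with $K_X\sim(2g-4)q$, and let $m\ge2$ divide $2g-2$. There is a curve $(C,p)\in\mathcal H_g(2g-2)$ with the following property. For each $L\in\operatorname{Pic}^0(C)$ there are $M\in\operatorname{Pic}^0(X)$ and $c\in\mathbb Z$ such that*
$$\delta_L(n)\le\delta_M(n-1)+[n\equiv c]\qquad\text{for all }n. \tag{1}$$
*For $L=\mathcal O_C$ one can take $M=\mathcal O_X$ and $c=0$.*

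*Proof.* **The curve.** Take an elliptic curve $E$ with points $p,q$ such that $p-q$ has order exactly $m$. Join $X$ and $E$ at their points $q$ to form a nodal curve $C_0$.

Choose differentials $\omega$ on $X$ and $\eta$ on $E$ with divisors $(2g-4)q$ and $(2g-2)(p-q)$. As $\eta$ has only one pole, its residue is zero. Put $k=2g-3$. Taking $k$-th roots of local primitives gives coordinates $u$ on $X$ and $v$ on $E$, centred at $q$, in which
$$\omega=d(u^k),\qquad \eta=d(v^{-k}).$$
Replace the node $uv=0$ by $uv=t$. This is the usual plumbing family $\mathcal C\to\Delta$ over a small disc. Its total space is smooth, and $p$ defines a section $P$. For $t\neq0$, the fibre $C_t$ is smooth of genus $g$. Since $u^k=t^kv^{-k}$, the forms $\omega$ and $t^k\eta$ glue to a holomorphic differential on $C_t$ with divisor $(2g-2)p$.

**The inequality.** Let $J\to\Delta$ be the relative Jacobian, so that $J_0=\operatorname{Pic}^0(X)\times\operatorname{Pic}^0(E)$. For $L\in J_t$ put
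$$L_n=L\otimes\mathcal O_{\mathcal C}\big(nP+(n-1)E\big)\big|_{C_t}.$$
For $t\ne0$ this is $L(np)$.

Now let $t=0$ and $L=(M,N)$. The bundle $\mathcal O_{\mathcal C}(E)$ restricts to $\mathcal O_X(q)$ on $X$ and to $\mathcal O_E(-q)$ on $E$. Restricting $L_n$ to $X$ therefore gives an exact sequence
$$0\longrightarrow N(np-nq)\longrightarrow L_n\longrightarrow M((n-1)q)\longrightarrow0 .$$
The left term is a line bundle of degree zero on $E$. It has $h^0=h^1=1$ if it is trivial, and $h^0=h^1=0$ otherwise. All $n$ for which it is trivial lie in a single residue class $c$ modulo $m$, with $c=0$ if $N=\mathcal O_E$. Thus
$$h^i(L_n)\le h^i\big(M((n-1)q)\big)+[n\equiv c]\qquad(i=0,1).$$

By semicontinuity, the finitely many such bounds with $0\le n\le2g-2$ hold, with the same right sides, for all $L$ in an open neighbourhood $U_{M,N}$ of $(M,N)$ in $J$. These neighbourhoods cover $J_0$. Since $J\to\Delta$ is proper, they cover $J_t$ for all small $t$. Also $\mathcal O_{C_t}\in U_{\mathcal O,\mathcal O}$ for all small $t$.

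Let $C=C_t$ for such a $t\neq0$. Taking the minimum over $i$ gives (1) for $0\le n\le2g-2$. For all other $n$, the left side of (1) is zero. ∎

## 4. The induction and the odd component

Call a smooth pointed curve $(C,p)$ of genus $g$ *good* if $K_C\sim(2g-2)p$, $h^0((g-1)p)=1$, and
$$\sum_{n\in\mathbb Z}\delta_L(n)\le g\qquad\text{for every nontrivial }L\in\operatorname{Pic}^0(C).$$
Lemma 2(a) covers the trivial bundle, so on a good curve
$$\sum_{n\in I}\delta_L(n)\le\max(g,|I|)\qquad\text{for every }L\in\operatorname{Pic}^0(C)\text{ and every interval }I. \tag{2}$$

**Proposition.** *Good curves exist in every genus $g\ge1$.*

*Proof.* An elliptic curve is good, because $\delta_L=0$ for every nontrivial $L$.

Let $(X,q)$ be good of genus $g-1\ge 1$, and let $(C,p)$ be given by Lemma 3 with $m=2g-2$. Since $g-1\not\equiv0\pmod m$, inequality (1) for the trivial bundle gives
$$h^0((g-1)p)=\delta_{\mathcal O_C}(g-1)\le\delta_{\mathcal O_X}(g-2)=1 .$$
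So $h^0((g-1)p)=1$, and Lemma 2 applies to $C$.

An interval $I$ of length $g-1$ meets each residue class modulo $m$ at most once. Summing (1) over $I$ and applying (2) to $X$, we get
$$\sum_{n\in I}\delta_L(n)\ \le\ \sum_{n\in I}\delta_M(n-1)+1\ \le\ (g-1)+1=g \tag{3}$$
for every $L\in\operatorname{Pic}^0(C)$. If $L$ is nontrivial, then by Lemma 2(b) one such interval contains the whole support of $\delta_L$. Hence $(C,p)$ is good. ∎

**Proof of part 1 of the Theorem.** A good curve of genus $g\ge3$ has $h^0(2p)=h^0((g-1)p)=1$, so it lies in $\mathcal H_g^{\rm odd}$. By Lemma 1 and (2), it can have a series of type $a$ only if $w(a)\le\max(g,a_r)$. ∎

This completes the proof of Bud's main theorem.

## 5. The even component

We use the parity formula of Atiyah and Johnson ([A], [J]; see also [KZ, §3]). Let $\varphi$ be a meromorphic differential with divisor $2D$ on a compact Riemann surface. Let $\alpha_j,\beta_j$ be smooth simple loops that avoid the support of $D$ and form a symplectic basis of homology. Then
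$$h^0(D)\equiv\sum_j(\operatorname{ind}\alpha_j+1)(\operatorname{ind}\beta_j+1)\pmod 2,$$
where $\operatorname{ind}\gamma$ is the winding number of $\varphi(\gamma')$ about $0$.

**Proof of part 2 of the Theorem.** Let $g\ge4$. Apply the construction of Lemma 3 to a good curve $(X,q)$ of genus $g-1$, now with $m=g-1$. An interval of length $g-1$ still meets each residue class only once, so (3) still holds. By Lemma 1, $(C,p)$ has no series of type $a$ with $w(a)>g$ and $a_r\le g-1$.

It remains to check that $(C,p)\in\mathcal H_g^{\rm even}$. Since $m\ge3$, inequality (1) gives
$$h^0(2p)=\delta_{\mathcal O_C}(2)\le\delta_{\mathcal O_X}(1)\le1.$$
Choose symplectic bases on $X$ and $E$ that avoid $p$ and the plumbing discs. Together they form a symplectic basis on $C$. Multiplying $\eta$ by the constant $t^k$ changes no winding number, so the parity formula gives
$$h^0(C,(g-1)p)\equiv h^0(X,(g-2)q)+h^0\big(E,(g-1)(p-q)\big)=1+1\pmod2 .$$
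Thus $(C,p)\in\mathcal H_g^{\rm even}$. ∎

**Remark (sharpness).** For $w(a)=g+1$, neither bound on $a_r$ can be raised. On the odd component, $H^0(gp)\subset H^0((g+1)p)$ is a pencil of type $(1,g+1)$. On the even component, any pencil in $H^0((g-1)p)\subset H^0((g+1)p)$ containing the constants is of type $(2,g)$.
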